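\documentclass{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\EMPH}[1]{\emph{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}
\tcbset{colback=white,colbacktitle=gray,coltitle=white,colframe=gray}

\title{Inapproximability of Planar and Minor-Free Embedding\\ of Metrics and Quasimetrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite metric or quasimetric $(X,\delta)$ \EMPH{embeds with distortion $K$} into an edge-weighted (di)graph $G$ if $X\subseteq V(G)$ and $\delta\le\delta_G\le K\cdot\delta$ on $X\times X$. Le, Tierno and Yang~\cite{LTY26} showed how to find an exact planar embedding in polynomial time when one exists with all points on the outer face. Without that restriction, Dhar et al.~\cite{DKKLLW26} proved that deciding whether distortion $1$ is achievable is NP-hard. This leaves open whether good \EMPH{approximate} planar embeddings can be computed.

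We show that they cannot, unless $\mathrm{P}=\mathrm{NP}$. For $n$-point metrics, the minimum distortion of a planar embedding is NP-hard to approximate within $n^{1/2-\eps}$, for every $\eps>0$. Every constant factor is already hard on instances whose optimum is bounded by a constant. For quasimetrics no approximation is possible at all: it is NP-hard to distinguish inputs that have a planar embedding of distortion $20$ from inputs that have none of finite distortion.

In both reductions the no-instances remain far from all $K_h$-minor-free graphs. The results therefore hold for every proper minor-closed class that contains the planar graphs.
\end{abstract}

\section{Introduction}

\paragraph{Planar and minor-free metrics} support many algorithms that are unavailable in general metric spaces. To run such an algorithm on a table of distances, one first needs a graph that produces these distances, exactly or approximately. Linial and Rabinovich~\cite{MN02} asked in 2002 for the complexity of deciding whether a finite metric is planar. Polynomial-time tests are known for subclasses such as Okamura-Seymour metrics~\cite{CO20,CT25} and outerplanar metrics~\cite{CT26}. The general question was recently answered by Dhar, Kar, Kisfaludi-Bak, Le, Lewandowski and W\k{e}grzycki~\cite{DKKLLW26}: it is NP-hard. They also gave a $(1+\eps)$-approximate embedding algorithm that takes $2^{\tilde O(n)}$ time.

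Their hardness theorem is about exact realization, whereas most uses of an embedding tolerate a constant or even a polylogarithmic loss. For restricted targets a constant loss can be enough to make the problem easy. For example, the best embedding of an unweighted graph into a tree or an outerplanar graph can be approximated within a constant factor~\cite{CDNRV12}. Strong negative results are known for geometric targets, namely the line~\cite{BCIS05} and $\mathbb{R}^d$~\cite{MS10}. To our knowledge, nothing published excludes a constant-factor approximation for planar targets.

\paragraph{Planar and minor-free quasimetrics} arise in the same way from digraphs. A \EMPH{quasimetric} is a function $\delta:X\times X\to[0,\infty]$ that vanishes on the diagonal and satisfies the triangle inequality. A digraph is planar, or $K_h$-minor-free, if its underlying graph is. Chen and Tan~\cite{CT25} characterized the quasimetrics realizable with all points on the outer face, and Le, Tierno and Yang~\cite{LTY26} constructed such realizations in polynomial time. The latter paper also minimizes distortion when the order of the points on the face is prescribed. When the order is free, it proves NP-hardness for each distortion between $1$ and $\frac{1+\sqrt5}{2}$. Here we study the problem with no restriction on where the points lie.

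\begin{problem}[Minimum-Distortion Planar Embedding]\label{prob:main}
Given a finite metric or quasimetric $(X,\delta)$, find a planar (di)graph $G$ with nonnegative weights and $X\subseteq V(G)$ such that $\delta(p,q)\le\delta_G(p,q)\le K\cdot\delta(p,q)$ for all $p,q\in X$, with $K$ as small as possible.
\end{problem}

Our main result is a quadratic gap that holds at every scale.

\begin{theorem}\label{thm:metric}
Given a 3-CNF formula $\varphi$ and integers $c\ge2$ and $h\ge5$, one can construct in time $\poly(|\varphi|,c,h)$ a metric $(X,\delta)$ with $|X|\le\poly(|\varphi|)\cdot h^2c^2\log c$ such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $(X,\delta)$ embeds with distortion $20c$ into a planar graph with vertex set $X$;
\item if $\varphi$ is unsatisfiable, then every graph into which $(X,\delta)$ embeds with distortion $c^2$ has a $K_h$ minor.
\end{enumerate}
\end{theorem}

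\begin{corollary}\label{cor:main}
Let $\mathcal{G}$ be a class that contains all planar graphs and excludes some fixed minor.
\begin{enumerate}
\item For every $\eps>0$, it is NP-hard to approximate the minimum distortion of embedding an $n$-point metric into a graph of $\mathcal{G}$ within a factor of $n^{1/2-\eps}$.
\item For every integer $c>20$, it is NP-hard to distinguish metrics that embed into a graph of $\mathcal{G}$ with distortion $20c$ from metrics that do not embed into any with distortion $c^2$.
\end{enumerate}
\end{corollary}

Every $n$-point metric embeds into its minimum spanning tree with distortion $n-1$. So the best approximation ratio achievable in polynomial time lies between $n^{1/2-\eps}$ and $n$, unless $\mathrm{P}=\mathrm{NP}$. The planar graph in \Cref{thm:metric} has no Steiner vertices, so the hardness persists if these are forbidden. In that setting the exact problem is solvable in polynomial time~\cite{DKKLLW26}.

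For quasimetrics the gap is infinite.

\begin{theorem}\label{thm:quasi}
Given a 3-CNF formula $\varphi$ and an integer $h\ge5$, one can construct in time $\poly(|\varphi|,h)$ a quasimetric $(X,\delta)$ with distances in $\{0,1,\infty\}$ such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $(X,\delta)$ embeds with distortion $20$ into a planar digraph;
\item if $\varphi$ is unsatisfiable, then every digraph into which $(X,\delta)$ embeds with finite distortion has a $K_h$ minor.
\end{enumerate}
\end{theorem}

The values $0$ and $\infty$ are not the source of the difficulty. With finite positive distances, every ratio $2^{\poly(n)}$ is still NP-hard (\Cref{rem:positive}).

Our yes-instances have small distortion but need not be exactly planar, so the two theorems do not imply the exact hardness result of~\cite{DKKLLW26}. We leave open whether an exactly planar metric can be embedded with constant distortion in polynomial time, and whether the exponent $1/2$ is optimal.

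\subsection{Technical ideas: Proof overview of \Cref{thm:metric,thm:quasi}}

Consider an embedding of a metric with distortion $K$. If the shortest paths for two pairs $(p,q)$ and $(p',q')$ meet, then $\delta(p,p')\le K(\delta(p,q)+\delta(p',q'))$. Hence two curves that are sampled finely enough cannot meet in the host graph. We call such curves \EMPH{strands}. In a planar host, parallel strands appear in some left-to-right order, and we store each Boolean variable as the order of two strands.

\paragraph{Gates.} The constraints we impose have the form ``only strands from the set $A$ may lie between the strands $x$ and $y$''. We call such a constraint a \EMPH{gate}. The difficulty is that one table of distances has to serve every order that obeys the gate.

For metrics we use three scales. At the gate, $x$ and $y$ are at distance $1$, the other strands of $A$ are at distance about $c$ from them, and the remaining strands are at distance about $c^2$. If the gate is obeyed, each path crosses only strands that are at most one scale farther away than its own length, so it is stretched by a factor $O(c)$. If the gate is violated, the path from $x$ to $y$ must skip two scales. Each strand needs only $O(c^2\log c)$ points per gate, which gives the exponent $1/2$.

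For quasimetrics, strands are made of arcs of length $0$. A path from $s$ to $t$ can cross an arc only if $s$ reaches its head \emph{and} its tail reaches $t$. On a forbidden strand we let these two conditions hold at different arcs. Then no crossing is possible at any finite distortion.

\paragraph{From gates to minors.} For each clause, a \EMPH{selector} strand must run between the two strands of one of its variables, and gates allow this only if the corresponding literal is true. We show, for an arbitrary host graph, that an unsatisfiable formula forces a left-right connection that is disjoint from a bottom-top connection. An $h\times h$ array of copies then gives a $K_{h,h}$ minor.

\paragraph{Earlier techniques.} Controlling the topology of the host by fine subdivision is a standard device, and it is used for the frame in~\cite{DKKLLW26}. Matou\v{s}ek and Sidiropoulos~\cite{MS10} obtain hardness for $\mathbb{R}^d$ from the order of nested, finely sampled spheres. Encoding ordering constraints by non-crossing curves is common in graph drawing; see, e.g.,~\cite{ADDFR15}. Building clique minors from many crosses goes back to Robertson and Seymour~\cite{RS95}. The new ingredients here are the two implementations of a gate, with quadratic and infinite gap, and the selector construction that uses only gates of bounded size.

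\section{Gated Graphs}\label{sec:gated}

This section contains the combinatorial part shared by both reductions. No distances appear in it.

\subsection{The Setup}

\begin{definition}[Gated graph]
A \EMPH{gated graph} is a simple graph $\Sigma$ without isolated vertices, together with a set of \EMPH{gates}. A gate is a tuple $g=(B,A,x,y)$ with $x\ne y$, $\{x,y\}\subsetneq A\subseteq B\subseteq V(\Sigma)$ and $|B|\le11$. We call $B$ the \EMPH{block}, $A$ the \EMPH{allowed set}, and $x,y$ the \EMPH{ends} of $g$. Blocks of distinct gates are disjoint. Every vertex in a block has degree two, with one edge designated \EMPH{lower} and the other \EMPH{upper}.
\end{definition}

\begin{definition}[Valid drawing]
A \EMPH{valid drawing} of $\Sigma$ is a crossing-free drawing in the plane together with pairwise disjoint axis-parallel \EMPH{boxes}, one for each gate $(B,A,x,y)$, such that:
\begin{enumerate}
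\item The box meets the drawing in exactly $|B|$ vertical segments, each spanning the height of the box. Each segment contains exactly one vertex, which lies in $B$ and has its lower edge below it and its upper edge above it.
\item Every segment between those of $x$ and $y$ contains a vertex of $A$.
\end{enumerate}
\end{definition}

\begin{definition}[Model]
A \EMPH{model} of $\Sigma$ in a graph $G$ assigns a connected subgraph $\Phi(o)$ of $G$, called a \EMPH{piece}, to every vertex, edge and gate $o$ of $\Sigma$, such that:
\begin{enumerate}
\item[(M1)] If the vertex $v$ is an end of the edge or gate $o$, then $\Phi(v)$ and $\Phi(o)$ intersect.
\item[(M2)] Pieces of distinct objects are vertex-disjoint, except possibly $\Phi(v)$ and $\Phi(e)$ when $v$ is an end of the edge $e$, and $\Phi(v)$ and $\Phi(g)$ when $v$ is in the allowed set of the gate $g$.
\end{enumerate}
\end{definition}

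For a subgraph $J$ of $\Sigma$, let $\Phi(J)$ be the union of the pieces of its vertices and edges. We use three immediate consequences of the definition. If $J$ is connected, so is $\Phi(J)$. If $J$ and $J'$ are vertex-disjoint, so are $\Phi(J)$ and $\Phi(J')$. If $J$ avoids the allowed set of $g$, then $\Phi(J)$ avoids $\Phi(g)$.

\begin{theorem}\label{thm:gated}
Given a 3-CNF formula $\varphi$ and $h\ge5$, one can construct in polynomial time a gated graph $\Sigma$ with at most $\poly(|\varphi|)\cdot h^2$ vertices and edges such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $\Sigma$ has a valid drawing;
\item if $\varphi$ is unsatisfiable, then every graph that contains a model of $\Sigma$ has a $K_h$ minor.
\end{enumerate}
Moreover, $\Sigma$ becomes connected when each block is made into a clique.
\end{theorem}

We first put $\varphi$ in a form in which every clause is local. A \EMPH{track formula} has tracks $1,\dots,m$ and a sequence of steps $1,\dots,q$. At any time each track holds one Boolean variable, and the initial variables are distinct. A step is one of the following:
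\begin{itemize}
\item a \EMPH{reset} of a track, which replaces its variable by a fresh one; or
\item a \EMPH{test}, which is a clause with one literal on the current variable of each of three consecutive tracks.
\end{itemize}
The track formula is satisfiable if some assignment to all its variables satisfies every test.

\begin{lemma}\label{lem:tracks}
A 3-CNF formula can be converted in polynomial time into a track formula that is satisfiable if and only if the original formula is.
\end{lemma}

\begin{proof}
We may assume that each clause has three distinct variables. If there are $p$ variables, use $2p-1$ tracks, and identify the variables with the initial variables of the odd tracks.

For $1\le|k-k'|\le2$ we can \EMPH{copy} track $k$ to track $k'$. Reset $k'$, choose three consecutive tracks that include $k$ and $k'$, and add the four tests that exclude the assignments of these three tracks in which $k$ and $k'$ differ. The copies $k\to k+1$, $k+2\to k$ and $k+1\to k+2$, in this order, exchange the values on the odd tracks $k$ and $k+2$.

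For each clause, use $O(p)$ exchanges to bring its variables to tracks $1,3,5$. Copy $1\to2$ and $5\to4$, and test the clause on tracks $2,3,4$. Every fresh variable is forced to equal the variable it copies, and the only other constraints are the original clauses.
\end{proof}

\subsection{The Reduction}

Fix the track formula given by \Cref{lem:tracks}. We build a gated graph called a \EMPH{cell}. Its vertices lie on levels $0,1,\dots,10q+10$, and step $s$ occupies levels $10s,\dots,10s+9$.

\begin{tcolorbox}[title={\textsc{Construction of a Cell}}]
\begin{enumerate}
\item \textbf{Strands.} Take a vertex $S$ on the first level and a vertex $N$ on the last. Join them by internally disjoint paths $r_0,\dots,r_m$ and $a_1,b_1,\dots,a_m,b_m$, called \EMPH{strands}, each with one vertex on every level. Write $\sigma(i)$ for the vertex of strand $\sigma$ on level $i$.
\item \textbf{Lenses.} For each $k$, identify $a_k(1)$ with $b_k(1)$ and keep one of the two edges to $S$. If step $s$ resets track $k$, identify $a_k(10s)$ with $b_k(10s)$. Above level $1$, the union of $a_k$ and $b_k$ is now a chain of cycles, called \EMPH{lenses}, one for each variable of track $k$.
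\item \textbf{Row.} Add the path $r_0(1),a_1(1),r_1(1),\dots,a_m(1),r_m(1)$, called the \EMPH{row}. Let $W=r_0(1)$ and $E=r_m(1)$.
\item \textbf{Tests.} Suppose step $s$ is a test on tracks $k,k+1,k+2$. Add a new path $z$, the \EMPH{selector}, with one vertex on each level of the step. For $j\in\{k,k+1,k+2\}$, let $(u_j,v_j)=(a_j,b_j)$ if the literal on track $j$ is positive, and $(u_j,v_j)=(b_j,a_j)$ otherwise. The \EMPH{inner} strands of the test are $r_k$, $r_{k+1}$ and the six strands $u_j,v_j$.

Add the following eight gates. The block of each consists of the vertices, on its level, of $z$, $r_{k-1}$, $r_{k+2}$ and the inner strands. Its ends and allowed set are the vertices of the listed strands on that level.
\begin{center}
\begin{tabular}{l|l|l|l}
gate & level & ends & allowed set\\ \hline
two \EMPH{tethers} & $10s+1$ and $10s+8$ & $z,\ r_k$ & $z$ and the inner strands\\
\EMPH{left gate} of $j$ & $10s+2+2(j-k)$ & $r_{j-1},\ u_j$ & $r_{j-1},\ u_j,\ v_j$\\
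\EMPH{right gate} of $j$ & $10s+3+2(j-k)$ & $v_j,\ r_j$ & $u_j,\ v_j,\ r_j$
\end{tabular}
\end{center}
\end{enumerate}
\end{tcolorbox}

Every block has $11$ vertices of degree two, and their lower and upper edges are those leading to the previous and the next level.

The gated graph $\Sigma$ consists of $h^2$ disjoint cells, indexed by $(i,j)\in[h]\times[h]$, and the \EMPH{connecting edges} $E_{i,j}W_{i,j+1}$ (for $j<h$) and $N_{i,j}S_{i+1,j}$ (for $i<h$). It has $O(h^2mq)$ vertices and edges. Each selector shares a block with the strands of its cell, so the connectivity assertion of \Cref{thm:gated} holds.

\subsection{From Assignments to Valid Drawings}

\begin{lemma}\label{lem:drawing}
If the track formula is satisfiable, then $\Sigma$ has a valid drawing.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. Draw each cell with level $i$ at height $i$, and with the strands from left to right in the order $r_0$, track $1$, $r_1$, \dots, track $m$, $r_m$. Within a lens of track $j$, put $a_j$ to the left of $b_j$ if its variable is true, and to the right otherwise. Thus, in a test, $u_j$ is to the left of $v_j$ exactly when the literal on track $j$ is true. Draw the selector of each test inside the lens of one true literal. The row joins consecutive vertices on level $1$, so there are no crossings.

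The vertices of each block are consecutive on their level, so they can be enclosed in a thin box. Only inner strands lie between $z$ and $r_k$, so the tethers are obeyed. If the literal on track $j$ is true, nothing lies between the ends of its left gate or of its right gate. If it is false, the order is $r_{j-1},v_j,u_j,r_j$ and the selector is in another lens. Then only $v_j$ lies between the ends of the left gate, and only $u_j$ between the ends of the right gate. Both are allowed.

Finally, $S,E,N,W$ lie on the outer face at the bottom, right, top and left of the cell. Arranging the cells in a grid lets us draw the connecting edges without crossings.
\end{proof}

\subsection{From Models to Minors}

Fix a model $\Phi$ of $\Sigma$ in an arbitrary graph $G$. A \EMPH{cross} of a cell is a pair $(H,V)$ of vertex-disjoint connected subgraphs of $G$ with the following properties. Each is the union of $\Phi(J)$, for some subgraph $J$ of the cell, and the pieces of some gates of the cell. The subgraph used for $H$ contains $W$ and $E$, and the one used for $V$ contains $S$ and $N$.

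\begin{lemma}\label{lem:cross}
If some cell has no cross, then the track formula is satisfiable.
\end{lemma}

\begin{proof}
Work in a cell with no cross. In a test, call the literal on track $j$ \EMPH{certified} if both of the following hold:
\begin{itemize}
\item the piece of its left gate avoids the piece of the vertex of $v_j$ on that gate's level;
\item the piece of its right gate avoids the piece of the vertex of $u_j$ on that gate's level.
\end{itemize}

\paragraph{Every test has a certified literal.} Suppose that the test at step $s$, on tracks $k,k+1,k+2$, has none. Let $J_H$ be the union of:
\begin{itemize}
\item the inner strands from level $10s+2$ to level $10s+7$;
\item the strands $r_{k-1}$ and $r_{k+2}$ from level $1$ to level $10s+7$;
\item the parts of the row from $W$ to $r_{k-1}(1)$ and from $r_{k+2}(1)$ to $E$.
\end{itemize}
Let $H$ be the union of $\Phi(J_H)$ and the pieces of the six left and right gates. For each $j$, the left gate joins $r_{j-1}$ to $u_j$ and the right gate joins $v_j$ to $r_j$. As the literal is not certified, one of these two pieces meets both $u_j$ and $v_j$. Hence $H$ is connected.

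Let $J_V$ consist of the selector $z$, the part of $r_k$ from $S$ to level $10s+1$, and the part of $r_k$ from level $10s+8$ to $N$. Let $V$ be the union of $\Phi(J_V)$ and the pieces of the two tethers. It is connected by (M1).

The graphs $J_H$ and $J_V$ are vertex-disjoint. The allowed sets of the left and right gates lie on levels $10s+2,\dots,10s+7$ and avoid $z$, so they avoid $J_V$. The allowed sets of the tethers lie on levels $10s+1$ and $10s+8$ and avoid $r_{k-1}$ and $r_{k+2}$, so they avoid $J_H$. Pieces of distinct gates are disjoint. Thus $(H,V)$ is a cross, a contradiction.

\paragraph{No variable is certified with both signs.} Suppose that a variable of track $j$ has a certified positive literal in one test and a certified negative literal in another. Let $g$ be the left gate of the first and $g'$ the right gate of the second. Then $g$ has its ends on $r_{j-1}$ and $a_j$, and $g'$ has its ends on $a_j$ and $r_j$. The allowed set of each contains just one vertex of $b_j$, and certification says that the piece of the gate avoids the piece of that vertex. So $\Phi(g)$ and $\Phi(g')$ both avoid $V=\Phi(b_j)$, where $b_j$ is the entire strand from $S$ to $N$.

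Let $J_H$ be the union of:
\begin{itemize}
\item the row from $W$ to $r_{j-1}(1)$, and $r_{j-1}$ from level $1$ to the level of $g$;
\item the part of $a_j$ between the levels of $g$ and $g'$;
\item the strand $r_j$ from level $1$ to the level of $g'$, and the row from $r_j(1)$ to $E$.
\end{itemize}
Both gates lie strictly inside the same lens, so $J_H$ avoids $b_j$. Therefore $H=\Phi(J_H)\cup\Phi(g)\cup\Phi(g')$ is connected and disjoint from $V$. This is again a cross.

\medskip
It follows that some assignment makes all certified literals true, and this assignment satisfies every test.
\end{proof}

\begin{proof}[Proof of \Cref{thm:gated}]
The first item follows from \Cref{lem:tracks,lem:drawing}. Suppose that $\varphi$ is unsatisfiable and $G$ contains a model of $\Sigma$. By \Cref{lem:cross}, each cell $(i,j)$ has a cross $(H_{i,j},V_{i,j})$.

Let $R_i$ be the union of $H_{i,1},\dots,H_{i,h}$ and the pieces of the connecting edges between these cells. Let $C_j$ be the union of $V_{1,j},\dots,V_{h,j}$ and the pieces of the connecting edges between these cells. By (M1) and (M2), these $2h$ subgraphs are connected and pairwise disjoint.

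In cell $(i,j)$, the first edge of $r_0$ joins $S$ to $W$. It is used by neither side of the cross, since its ends are on different sides. Its piece meets $\Phi(W)\subseteq R_i$ and $\Phi(S)\subseteq C_j$, and no other piece. It therefore contains a path from $R_i$ to $C_j$ whose interior avoids all $2h$ subgraphs. These $h^2$ paths are disjoint. So $G$ has a $K_{h,h}$ minor, and contracting a perfect matching gives a $K_h$ minor.
\end{proof}

\section{Hardness for Metrics}\label{sec:metric}

In this section we prove \Cref{thm:metric}. Let $\Sigma$ be given by \Cref{thm:gated}.

\subsection{The Reduction}

Put $K=c^2$, and let $T$ be the power of two with $8K\le T<16K$.

\begin{tcolorbox}[title={\textsc{Construction of the Metric}}]
Build an edge-weighted graph $\Gamma$ from $\Sigma$ as follows.
\begin{enumerate}
\item Replace each edge of $\Sigma$ by a path of total length $2T$, subdivided as follows. The \EMPH{depth} of a point on this path is its distance along the path to the nearer end. Cut the path at all points of depth $1,2,4,\dots,T$. Divide each resulting interval into $8K$ \EMPH{short edges} of equal length.
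\item For each gate $(B,A,x,y)$, join every two vertices of $B$ by a \EMPH{gate edge}. Its length is $1$ for the pair $\{x,y\}$, it is $c$ for any other pair inside $A$, and it is $2c^2$ for all remaining pairs.
\end{enumerate}
Output $X=V(\Gamma)$ with the shortest-path metric $\delta$ of $\Gamma$.
\end{tcolorbox}

The graph $\Gamma$ is connected, so $\delta$ is a metric. Each edge of $\Sigma$ contributes $O(K\log T)=O(c^2\log c)$ points. This gives the size and the running time claimed in \Cref{thm:metric}.

\subsection{From Valid Drawings to Planar Embeddings}

\begin{lemma}\label{lem:metric-yes}
If $\Sigma$ has a valid drawing, then $(X,\delta)$ embeds with distortion $20c$ into a planar graph with vertex set $X$.
\end{lemma}

\begin{proof}
Let $G$ contain all short edges with their lengths. In each box, join every two consecutive vertices $p,p'$ of the block by an edge of weight $\delta(p,p')$. These edges can be drawn inside the box, so $G$ is planar. Each edge of $G$ weighs at least the $\delta$-distance between its ends, so $\delta_G\ge\delta$.

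For the upper bound it suffices to replace each gate edge of length $\ell$ by a path in $G$ of length at most $20c\ell$. Use the path through the box, which has at most $10$ edges. For the pair $\{x,y\}$, all vertices of this path lie in $A$, so its length is at most $10c$. For any other pair we have $\ell\ge c$, and the path has length at most $10\cdot2c^2\le20c\ell$.
\end{proof}

\subsection{From Embeddings to Models}

For a short edge $f$, let $p_f$ be its endpoint of smaller depth, and let $t_f$ be that depth. By construction,
\begin{equation}\label{eq:short}
\text{the length of $f$ is at most }\frac{\max\{1,t_f\}}{8K}\le\frac{1+t_f}{8K}.
\end{equation}
Suppose $f$ lies on the path replacing the edge $e$. If $t_f<T/2$, the \EMPH{owner} of $f$ is the nearer end of $e$. Otherwise the owner is $e$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $w$ is an end of $e$, then the part of this path from $p_f$ to $w$ has length at least $t_f$. It has length at least $T/2$ unless $w$ owns $f$.
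\end{itemize}

\begin{lemma}\label{lem:far}
The metric $\delta$ has the following properties.
\begin{enumerate}
\item If short edges $f,f'$ have distinct owners, and these are not an edge and one of its ends, then $\delta(p_f,p_{f'})\ge\max\{1,t_f+t_{f'}\}$.
\item If $(B,A,x,y)$ is a gate and $f$ is not owned by a vertex of $A$, then $\delta(x,p_f)\ge2K+t_f/2$.
\item Ends of distinct gates are at distance at least $2T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a shortest path from $p_f$ to $p_{f'}$ in $\Gamma$. If it contains no vertex of $\Sigma$, then $f$ and $f'$ lie on the same subdivided edge and are owned by its two ends. The length is then $2T-t_f-t_{f'}\ge T\ge\max\{1,t_f+t_{f'}\}$.

Otherwise let $w$ and $w'$ be the first and last vertices of $\Sigma$ on the path. By $(*)$ the length is at least $t_f+t_{f'}$. If $w\ne w'$, the part between them contains a gate edge or a whole subdivided edge, so the length is at least $1$. If $w=w'$, then $w$ does not own both $f$ and $f'$, and $(*)$ shows that the length is at least $T/2\ge1$.

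(2) Let $w$ be the last vertex of $\Sigma$ on a shortest path from $x$ to $p_f$. If $w$ owns $f$, then $w\notin A$. To get from $x$ to $w$, the path must use a gate edge of length $2K$ or a whole subdivided edge. Its total length is then at least $2K+t_f$. If $w$ does not own $f$, then by $(*)$ the part after $w$ has length at least $\max\{t_f,T/2\}\ge t_f/2+T/4\ge t_f/2+2K$.

(3) Blocks are disjoint, so a path between two of them contains a whole subdivided edge.
\end{proof}

\begin{lemma}\label{lem:metric-no}
If $(X,\delta)$ embeds with distortion $K$ into a graph $G$, then $G$ contains a model of $\Sigma$.
\end{lemma}

\begin{proof}
For each short edge $f$, fix a shortest path $P_f$ in $G$ between its ends. By \eqref{eq:short} it has length at most $(1+t_f)/8$. For a vertex or edge $o$ of $\Sigma$, let $\Phi(o)$ be the union of the paths $P_f$ with $f$ owned by $o$. For a gate $g$ with ends $x,y$, let $\Phi(g)$ be a shortest path from $x$ to $y$ in $G$. It has length at most $K$.

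All pieces are connected. The piece $\Phi(v)$ contains $v$, and it shares a point of depth $T/2$ with the piece of each incident edge. So (M1) holds.

If two paths of $G$ meet, then any endpoint of one and any endpoint of the other have $\delta$-distance at most the sum of the two lengths, because $\delta\le\delta_G$. A violation of (M2) would therefore give one of the following:
\begin{itemize}
\item $\delta(p_f,p_{f'})\le(2+t_f+t_{f'})/8<\max\{1,t_f+t_{f'}\}$ for $f,f'$ as in \Cref{lem:far}(1);
\item $\delta(x,p_f)\le K+(1+t_f)/8<2K+t_f/2$ for $x,f$ as in \Cref{lem:far}(2);
\item $\delta(x,x')\le2K<2T$ for ends $x,x'$ of distinct gates.
\end{itemize}
Each contradicts \Cref{lem:far}.
\end{proof}

\Cref{thm:metric} follows from \Cref{thm:gated} and \Cref{lem:metric-yes,lem:metric-no}.

\begin{proof}[Proof of \Cref{cor:main}]
Fix $h\ge5$ such that no graph in $\mathcal{G}$ has a $K_h$ minor. The second item is \Cref{thm:metric} with $c$ fixed.

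For the first item, there is a constant $b$ such that the metric has $n\le|\varphi|^b c^2\log c$ points. Take $c=|\varphi|^a$ for a constant integer $a$. The reduction runs in polynomial time, and $n\le c^{2+(b+1)/a}$ for all large $\varphi$. The ratio between the two cases is $c^2/(20c)=c/20$. If $a$ is large enough in terms of $b$ and $\eps$, this exceeds $n^{1/2-\eps}$ for all large $\varphi$.
\end{proof}

\section{Hardness for Quasimetrics}\label{sec:quasi}

We now prove \Cref{thm:quasi}, again starting from the gated graph $\Sigma$ of \Cref{thm:gated}.

\subsection{The Reduction}

For a gate $(B,A,x,y)$, call the vertices of $A\setminus\{x,y\}$ \EMPH{open} and the other vertices of $B$ \EMPH{broken}. Every gate has an open vertex.

\begin{tcolorbox}[title={\textsc{Construction of the Quasimetric}}]
\begin{enumerate}
\item \textbf{Points.} Create a \EMPH{source} $s_o$ for every vertex and edge $o$ of $\Sigma$. Create a \EMPH{sink} $t_{v,e}$ for every edge $e$ and each of its ends $v$. For every broken vertex $v$, create a further source $s'_v$ and a further sink $m_v$. If $v$ is in a block and $e$ is its upper edge, abbreviate $t_{v,e}$ to $t_v$.
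\item \textbf{Zero arcs.} For every edge $e$ and end $v$, create an arc $s_e\to t_{v,e}$ \EMPH{owned} by $e$ and an arc $s_v\to t_{v,e}$ owned by $v$. Then, for every broken $v$, replace the arc $s_v\to t_v$ by three arcs owned by $v$:
\[
s_v\to m_v\leftarrow s'_v\to t_v.
\]
\item \textbf{Distances.} Set $\delta(p,p)=0$, and $\delta(s,t)=0$ for every zero arc $s\to t$. For every gate $(B,A,x,y)$, set $\delta=1$ on each of the pairs
\begin{equation}\label{eq:pairs}
(s_v,m_w),\qquad(s_v,t_w),\qquad(s'_v,t_w)\qquad(v,w\in B),\qquad\text{and}\qquad(s'_x,m_y),
\end{equation}
whenever both points exist and the pair is not a zero arc. All other distances are $\infty$.
\end{enumerate}
\end{tcolorbox}

Every finite distance between distinct points goes from a source to a sink, so the triangle inequality holds trivially. If directions are ignored, the zero arcs form a subdivision of $\Sigma$ in which each edge becomes a path with at least four edges. In particular, they contain no $4$-cycle.

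\subsection{From Valid Drawings to Planar Embeddings}

\begin{lemma}\label{lem:quasi-yes}
If $\Sigma$ has a valid drawing, then $(X,\delta)$ embeds with distortion $20$ into a planar digraph.
\end{lemma}

\begin{proof}
Draw the zero arcs along the valid drawing. In the box of a gate $(B,A,x,y)$, arrange that the segment of an open vertex $v$ contains the upward arc $s_v\to t_v$. The segment of a broken vertex $v$ contains $s_v,m_v,s'_v,t_v$, from bottom to top. Add three pairwise disjoint curves inside the box:
\begin{itemize}
\item The \EMPH{lower line} runs from the leftmost segment to the rightmost. It meets the arc $s_v\to m_v$ for each broken $v$, and the arc $s_v\to t_v$ for each open $v$.
\item The \EMPH{upper line} runs in the same way, above the lower line. It meets the arc $s'_v\to t_v$ for each broken $v$, and the arc $s_v\to t_v$ for each open $v$.
\item The \EMPH{rung} runs from $s'_x$ to $m_y$ between the two lines. It crosses exactly the segments between those of $x$ and $y$. These belong to open vertices, because the drawing is valid.
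\end{itemize}
Put a Steiner vertex at every point where a line meets a segment or the rung crosses one. All parts of zero arcs have length $0$. Join consecutive vertices on each line by two opposite arcs of length $1$. Direct the rung from $s'_x$ to $m_y$, and give each of its arcs length $1$. The resulting digraph $G$ is planar.

Sources have no incoming arcs and sinks have no outgoing arcs. A path of length $0$ between distinct points of $X$ thus follows a single zero arc. Any other path between points of $X$ has length at least $1$, and its inner vertices are Steiner vertices of one box. The arcs entering and leaving these Steiner vertices are as follows.
\begin{itemize}
\item The lower line is entered from the sources $s_v$. It leads to the sinks $m_w$ and, along open segments, to the rung and the upper line.
\item The rung is entered from $s'_x$ and from the lower line. It leads to $m_y$ and, along open segments, to the upper line.
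\item The upper line is entered from the sources $s'_v$, the lower line and the rung. It leads only to the sinks $t_w$.
\end{itemize}
So every such path joins a pair listed in \eqref{eq:pairs}. This proves $\delta_G\ge\delta$.

Conversely, each zero arc is realized with length $0$. Each line, and the rung, can be traversed in at most $10$ steps. The pairs $(s_v,m_w)$ use the lower line, the pairs $(s'_v,t_w)$ use the upper line, and $(s'_x,m_y)$ uses the rung. The pairs $(s_v,t_w)$ use the lower line, an open segment and the upper line. Hence every pair in \eqref{eq:pairs} is at distance at most $20$ in $G$.
\end{proof}

\subsection{From Embeddings to Models}

\begin{lemma}\label{lem:quasi-no}
If $(X,\delta)$ embeds with finite distortion into a digraph $G$, then the underlying graph of $G$ contains a model of $\Sigma$.
\end{lemma}

\begin{proof}
For each zero arc $s\to t$, fix a directed path of length $0$ from $s$ to $t$ in $G$. For a vertex or edge $o$, let $\Phi(o)$ be the union of the paths of the arcs it owns. For a gate $g=(B,A,x,y)$, let $\Phi(g)$ be a shortest directed path from $s'_x$ to $m_y$. The pieces are connected and satisfy (M1).

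If a chosen path from $s$ to $t$ meets a chosen path from $\bar s$ to $\bar t$, then $G$ contains walks from $s$ to $\bar t$ and from $\bar s$ to $t$. Therefore:
\begin{itemize}
\item[$(**)$] Both $\delta(s,\bar t)$ and $\delta(\bar s,t)$ are finite. If the two paths belong to zero arcs, both distances are $0$.
\end{itemize}
We verify (M2) in three cases.

\emph{Two zero arcs.} By $(**)$, $s\to\bar t$ and $\bar s\to t$ are zero arcs as well. There is no $4$-cycle, so $s=\bar s$ or $t=\bar t$. Arcs with a common source have the same owner. Arcs with a common sink have the same owner, or are owned by an edge and one of its ends.

\emph{A gate $(B,A,x,y)$ and a zero arc $s\to t$.} By $(**)$, $\delta(s,m_y)$ and $\delta(s'_x,t)$ are finite. So
\[
s\in\{s_v:v\in B\}\cup\{s'_x,s'_y\}\qquad\text{and}\qquad t\in\{t_v:v\in B\}\cup\{m_x,m_y\}.
\]
The condition on $s$ shows that the arc is owned by some $v\in B$. If $v\notin A$, then $v$ is broken and differs from $x$ and $y$. In that case $s=s_v$, so $t$ is $m_v$ or the sink of the lower edge of $v$. Neither satisfies the condition on $t$. Hence $v\in A$.

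\emph{Two distinct gates.} By $(**)$, the distance from $s'_x$ in the first gate to a sink $m_w$ in the second would be finite. It is not.
\end{proof}

\Cref{thm:quasi} follows from \Cref{thm:gated} and \Cref{lem:quasi-yes,lem:quasi-no}.

\begin{remark}[Finite positive distances]\label{rem:positive}
Given $K\ge1$ in binary, define $\delta'(p,q)=\min\{\max\{\delta(p,q),\frac1{4K}\},4K\}$ for $p\ne q$. This is a quasimetric with finite positive distances between distinct points.

Suppose $\delta'$ embeds with distortion $K$. Shortest paths for zero arcs then have length at most $1/4$, and those for gates have length at most $K$. Since $1/2<1$ and $2K<4K$, statement $(**)$ still holds for $\delta$, and the proof of \Cref{lem:quasi-no} goes through.

Suppose instead that $\varphi$ is satisfiable, and take the digraph $G$ of \Cref{lem:quasi-yes}. Raise every length $0$ to $\frac1{4K}$, and add the reverse of every arc with length $4K$. The result is planar and contracts no distance of $\delta'$. Pairs with $\delta<\infty$ are stretched by a factor of at most $21$. The other pairs are stretched by a factor of at most $|V(G)|=O(|X|)$, because the underlying graph is connected.

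Thus it is NP-hard to distinguish distortion $O(n)$ from distortion greater than $K$, where $n=|X|$ does not depend on $K$. Taking $K=2^{\poly(n)}$ rules out every ratio of that form.
\end{remark}

\paragraph{AI Disclosure.} This paper, including its proofs, was written by an AI model.

\end{document}
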